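# A short proof of the MMSE formula for planted subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Pernice, Rajaraman and Zadik determined the asymptotic minimum mean squared error for recovering any weakly dense graph planted in $G(n,p)$. We derive both directions of their theorem from one non-asymptotic inequality, valid for every graph. Its proof takes about a page and consists of one application each of Cauchy–Schwarz, submodularity and Jensen's inequality.

## 1. The result

Graphs are identified with their edge sets. For a graph $S$, let $|S|$ be its number of edges, $V(S)$ the set of vertices they cover, and $v(S)=|V(S)|$. Logarithms are natural.

Fix a nonempty graph $H\subseteq K_n$, and put $k=|H|$ and $v=v(H)$. Let $A$ be a uniformly random copy of $H$ in $K_n$. We observe $G=A\cup G_0$, where $G_0\sim G(n,p)$ is independent of $A$ and $0<p\le 1$. Define

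$$
\mathrm{MMSE}(p)=\frac1k\,\mathbb E\,\big\|\mathbf 1_A-\mathbb E[\mathbf 1_A\mid G]\big\|_2^2 .
$$

For $q\in[0,1)$, define

$$
\varphi_q=\min_{\substack{S\subseteq H\\ |S|\le qk}}\ \max_{S\subsetneq J\subseteq H}\ n^{-\frac{v(J)-v(S)}{|J|-|S|}}\ \in(0,1], \tag{1}
$$

and set $\varphi_1=0$. The function $q\mapsto\varphi_q$ is non-increasing and depends only on $\lfloor qk\rfloor$. Write its maximal intervals of constancy in $[0,1)$ as $[q_i,q_{i+1})$, where $0=q_0<\dots<q_M=1$.

A sequence $H=H_n$ is *weakly dense* if $k/(v\log v)\to\infty$. Since $v\ge2$, this is equivalent to $\eta\to0$, where

$$
\eta=\frac{v\log(v+1)}{k}.
$$

### The known theorem

The main result of Lee, Pernice, Rajaraman and Zadik [8, Theorems 1.1, 3.1 and 3.6(c)] is the following.

**Theorem A.** *Let $H=H_n$ be weakly dense, let $p=p_n$, and fix $q\in[0,1)$ and $\varepsilon\in(0,1)$.*

- **(a)** *If $\liminf p/\varphi_q>1$, then $\liminf \mathrm{MMSE}(p)\ge 1-q$.*
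- **(b)** *If $\limsup p/\varphi_q<1$, then $\limsup \mathrm{MMSE}(p)\le 1-q$.*
- **(c)** *If $(1+\varepsilon)\varphi_{q_{i+1}}\le p\le(1-\varepsilon)\varphi_{q_i}$, then $\mathrm{MMSE}(p)=1-q_{i+1}+o(1)$. If $p\ge(1+\varepsilon)\varphi_0$, then $\mathrm{MMSE}(p)=1-o(1)$.*
- **(d)** *If $\limsup k/\binom n2\le q$, there is a sequence $p_n\in(0,1)$ with $p_n/\varphi_q\to1$ and $\mathrm{MMSE}(p_n)\to1-q$.*
- **(e)** *The numbers $q_i$ and $\varphi_{q_i}$ can be computed in polynomial time.*

In [8], part (d) is stated without the condition on $k/\binom n2$. The condition is automatic when $k=o(n^2)$, and Section 3 shows that it is necessary. For example, $H=K_n$ is weakly dense and has $\mathrm{MMSE}\equiv0$.

Earlier, Mossel, Niles-Weed, Sohn, Sun and Zadik [9] characterized the weakly dense graphs whose curve is a single jump from 0 to 1, under a further delocalization hypothesis. Later, Huleihel [6] studied exact and almost exact recovery with constant edge probabilities, and Hou and Liu [5] studied weighted models for uniformly sparse families.

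To my knowledge, the argument of [8] is the only previous proof of Theorem A. It obtains (a) and (b) in three steps:

1. A first moment argument gives recovery below a max–min threshold.
2. A reduction to a model with side information, followed by a truncated second moment argument, gives impossibility above the min–max threshold (1).
3. A minimax theorem shows that the two thresholds agree. It is proved through an "onion decomposition" of $H$ and four lemmas on relative densities.

Part (e) is proved there by rounding a linear program and merging layers.

### What is new

**Theorem 1.** *For every $n$, every nonempty $H\subseteq K_n$, every $p\in(0,1]$ and every $q\in[0,1)$,*

$$
\big(1-q-\mathrm{MMSE}(p)\big)\,\log\frac{p}{\varphi_q}\ \le\ \eta . \tag{2}
$$

The two signs of the logarithm give (a) and (b). The proof needs no side information, truncation, graph decomposition or exchange of min and max, and it quotes no result from [8] or [9].

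The statement is also stronger than (a) and (b). It has no density hypothesis, and it gives their conclusions as soon as $|\log(p/\varphi_q)|\gg\eta$. This includes a range where $p/\varphi_q\to1$, a regime raised as a question in [8, Remark 3.9].

Section 2 proves Theorem 1, and Section 3 deduces all of Theorem A. Section 4 contains two complements that the proof does not need. The separate theorem of [8] on general monotone properties is not treated here.

## 2. Proof of Theorem 1

Give each graph $S$ the weight

$$
w_p(S)=n^{v(S)}p^{|S|},\qquad\text{so that } w_p(\emptyset)=1 .
$$

This is the usual upper bound on the expected number of copies of $S$ in $G(n,p)$; see [7, Chapter 3]. Lemma 2 shows that the overlap of $A$ with a posterior sample nearly minimizes $w_p$. Lemma 3 shows that the size of the minimizer crosses $qk$ at $p=\varphi_q$.

Let $Q$ be the law of $G(n,p)$. Let $N$ be the number of copies of $H$ in $K_n$, and $Z(g)$ the number of copies in a graph $g$. The letters $a,b$ denote copies of $H$.

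For $a\subseteq g$ we have $\mathbb P(A=a,\,G=g)=Q(g)/(Np^k)$. So, given $G$, the copy $A$ is uniform among the $Z(G)$ copies in $G$. Let $B$ be a second uniform copy in $G$, conditionally independent of $A$. Then

$$
\mathbb P(A=a,\,B=b,\,G=g)=\frac{Q(g)}{Np^k\,Z(g)}\qquad\text{for } a\cup b\subseteq g. \tag{3}
$$

Conditional independence also gives the standard identity

$$
k\cdot\mathrm{MMSE}(p)=k-\mathbb E\,\big\|\mathbb E[\mathbf 1_A\mid G]\big\|_2^2=k-\mathbb E|A\cap B| . \tag{4}
$$

**Lemma 2.** *For every $S\subseteq H$,*

$$
\Big(\mathbb E\sqrt{w_p(A\cap B)}\Big)^2\le (v+1)^v\,w_p(S).
$$

*Proof.* By (3) and Cauchy–Schwarz, with both sums over the triples $(a,b,g)$ satisfying $a\cup b\subseteq g$,

$$
\Big(\mathbb E\sqrt{w_p(A\cap B)}\Big)^2\le
\Bigg(\sum\frac{Q(g)}{Z(g)^2}\Bigg)
\Bigg(\sum\frac{Q(g)\,w_p(a\cap b)}{N^2p^{2k}}\Bigg).
$$

In the first factor, each $g$ occurs with exactly $Z(g)^2$ pairs $(a,b)$. So this factor equals $Q(Z>0)$. A graph containing a copy of $H$ contains a copy of $S$, so the union bound gives $Q(Z>0)\le w_p(S)$.

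In the second factor, sum over $g$ first. Since $\sum_{g\supseteq a\cup b}Q(g)=p^{2k-|a\cap b|}$, all powers of $p$ cancel, leaving $N^{-2}\sum_{a,b}n^{v(a\cap b)}$. Fix $a$ and choose $b$ uniformly. Then $V(b)$ is a uniform $v$-subset of $[n]$, so it contains a given set $U$ with probability at most $(v/n)^{|U|}$. Summing over the possible values $U$ of $V(a\cap b)$ gives

$$
\frac1N\sum_b n^{v(a\cap b)}\le\sum_{U\subseteq V(a)}n^{|U|}\Big(\frac vn\Big)^{|U|}=(v+1)^v. \qquad\blacksquare
$$

For any graphs $S,T$ we have $V(S\cup T)=V(S)\cup V(T)$ and $V(S\cap T)\subseteq V(S)\cap V(T)$. This gives the submodular inequality

$$
w_p(S\cap T)\,w_p(S\cup T)\le w_p(S)\,w_p(T). \tag{5}
$$

**Lemma 3.** *Let $\varphi=\varphi_q$. Among the subgraphs of $H$, the weight $w_\varphi$ has minimizers $S_-$ and $S_+$ with $|S_-|\le qk<|S_+|$.*

*Proof.* For $S\subsetneq J$, the sign of $w_\varphi(J)-w_\varphi(S)$ is the sign of $\varphi-n^{-(v(J)-v(S))/(|J|-|S|)}$. So definition (1) says two things about subgraphs of $H$:

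- (i) Every $S$ with $|S|\le qk$ has some $J\supsetneq S$ with $w_\varphi(J)\le w_\varphi(S)$.
- (ii) Some $S_0$ with $|S_0|\le qk$ has $w_\varphi(J)\ge w_\varphi(S_0)$ for all $J\supseteq S_0$.

Let $S_+$ be a minimizer of $w_\varphi$ with the most edges. By (i), $|S_+|>qk$. By (ii), $w_\varphi(S_0\cup S_+)\ge w_\varphi(S_0)$, so (5) gives $w_\varphi(S_0\cap S_+)\le w_\varphi(S_+)$. Take $S_-=S_0\cap S_+$. $\blacksquare$

*Proof of Theorem 1.* Put $\varphi=\varphi_q$ and $x=p/\varphi$. Take $S=S_-$ if $x\ge1$, and $S=S_+$ if $x<1$. In both cases $x^{|S|}\le x^{qk}$.

The graph $A\cap B$ is isomorphic to a subgraph of $H$, and $S$ minimizes $w_\varphi$. Hence

$$
\frac{w_p(A\cap B)}{w_p(S)}=\frac{w_\varphi(A\cap B)}{w_\varphi(S)}\;x^{|A\cap B|-|S|}\ \ge\ x^{|A\cap B|-qk}.
$$

Lemma 2 now gives

$$
\mathbb E\,x^{(|A\cap B|-qk)/2}\le (v+1)^{v/2}.
$$

By Jensen's inequality, $\big(\mathbb E|A\cap B|-qk\big)\log x\le v\log(v+1)$. Divide by $k$ and use (4). $\blacksquare$

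**Sources of the ideas.** The change of measure in (3) is the planting trick of Achlioptas and Coja-Oghlan [1], used for this model in [8, 9, 10]. The Cauchy–Schwarz step is a weighted form of the classical bound $Q(Z>0)\ge(\mathbb E_QZ)^2/\mathbb E_QZ^2$. Inequality (5) is standard, and a ratio form of it is [8, Lemma 5.1]. The new step is to insert the weight $w_p(A\cap B)$, which penalizes overlaps that are too large and too small at once.

## 3. Proof of Theorem A

**Parts (a) and (b).** Dividing (2) by the logarithm gives

$$
\mathrm{MMSE}(p)\ge 1-q-\frac{\eta}{\log(p/\varphi_q)}\qquad\text{if } p>\varphi_q, \tag{6}
$$

$$
\mathrm{MMSE}(p)\le 1-q+\frac{\eta}{\log(\varphi_q/p)}\qquad\text{if } p<\varphi_q. \tag{7}
$$

Both parts follow because $\eta\to0$.

**Part (c).** Fix $n$. Apply (6) with $q=q_{i+1}$; if $q_{i+1}=1$, use $\mathrm{MMSE}\ge0$ instead. Apply (7) with $q\in[q_i,q_{i+1})$, where $\varphi_q=\varphi_{q_i}$, and let $q\uparrow q_{i+1}$. Together these give

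$$
\big|\mathrm{MMSE}(p)-(1-q_{i+1})\big|\le\frac{\eta}{\log(1+\varepsilon)},
$$

uniformly in $i$ and $p$. The second assertion is (6) with $q=0$.

**Part (d).** The constant estimator $\mathbb E\mathbf 1_A$ has normalized error $1-k/\binom n2$, and it is optimal at $p=1$. Thus

$$
\mathrm{MMSE}(p)\le\mathrm{MMSE}(1)=1-k\big/\tbinom n2 ,
$$

which shows that the condition in (d) is necessary.

Assume the condition, and put $p_-=\varphi_qe^{-\sqrt\eta}$ and $p_+=\min\{1,\varphi_qe^{\sqrt\eta}\}$. By (7), $\mathrm{MMSE}(p_-)\le1-q+o(1)$. By (6), or by the value at $p=1$, $\mathrm{MMSE}(p_+)\ge1-q-o(1)$. By (3) and (4), the MMSE is continuous on $(0,1]$. So some $p_n\in(p_-,p_+)$ has $\mathrm{MMSE}(p_n)=1-q+o(1)$, and $p_n/\varphi_q\to1$.

**Part (e).** Write $\varphi_q=n^{-\lambda_q}$. For $\lambda\ge0$ and $S\subseteq H$, put

$$
f_\lambda(S)=v(S)-\lambda|S|,
$$

so that $w_p=n^{f_\lambda}$ when $p=n^{-\lambda}$. By (5), the union of two minimizers of $f_\lambda$ is a minimizer. So there is a minimizer $C_\lambda$ containing all the others.

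The sets $S_\pm$ of Lemma 3 minimize $f_{\lambda_q}$, so every $T\subseteq H$ satisfies

$$
f_\lambda(T)-f_\lambda(S_\pm)\ge(\lambda_q-\lambda)\big(|T|-|S_\pm|\big).
$$

Using $S_-$ when $\lambda<\lambda_q$ and $S_+$ when $\lambda>\lambda_q$, we obtain:

> **(∗)** If $\lambda<\lambda_q$, every minimizer of $f_\lambda$ has at most $qk$ edges. If $\lambda>\lambda_q$, every minimizer has more than $qk$ edges.

Since $C_{\lambda_q}\supseteq S_+$, it follows that $\lambda_q$ is the least $\lambda$ with $|C_\lambda|>qk$. By (1), $\lambda_q$ is a fraction $r/s$ with integers $0\le r\le v$ and $1\le s\le k$. It therefore suffices to compute $C_\lambda$ for these $O(vk)$ fractions.

This is a classical minimum cut problem [11, 4]. Build a network with a source, a sink, and a node for each edge and each vertex of $H$. Add arcs

- of capacity $\lambda$ from the source to each edge,
- of infinite capacity from each edge to its two endpoints,
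- of capacity 1 from each vertex to the sink.

The source side of a finite cut consists of the source, an edge set $S$ and a vertex set $U\supseteq V(S)$. The cut has capacity $\lambda(k-|S|)+|U|$. So the minimum cuts are exactly those in which $U=V(S)$ and $S$ minimizes $f_\lambda$.

A maximum flow can be found in polynomial time [2]. The nodes that cannot reach the sink in its residual network form the largest source side of a minimum cut, which gives $C_\lambda$. Since $v\le2k$, we obtain all the $q_i$ and the exact exponents $\lambda_{q_i}$ in time polynomial in $k$. $\blacksquare$

## 4. Two complements

### The onion decomposition

The description of the thresholds in [8, Theorem 3.6(a),(b)] also follows quickly. The argument is the usual one for the principal partition of a submodular function [3]; see [12] for graphs.

Set $J_0=\emptyset$. While $J_t\ne H$, let

$$
\mu_{t+1}=\min_{J_t\subsetneq J\subseteq H}\frac{v(J)-v(J_t)}{|J|-|J_t|},
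$$

and let $J_{t+1}$ be an inclusion-maximal graph attaining the minimum. This sequence is the onion decomposition of [8].

**Proposition 4.** *Each $J_t$ is uniquely determined and computable in polynomial time. If $|J_t|\le qk<|J_{t+1}|$, then $\varphi_q=n^{-\mu_{t+1}}$.*

*Proof.* Put $\mu_0=0$. We show by induction that $J_t=C_{\mu_t}$, which holds for $t=0$.

Suppose $J_t=C_{\mu_t}\neq H$, and write $\mu=\mu_{t+1}$. Every $J\supsetneq J_t$ has $f_{\mu_t}(J)>f_{\mu_t}(J_t)$, so $\mu>\mu_t$. Hence $J_t$ minimizes $f_\mu=f_{\mu_t}-(\mu-\mu_t)|\cdot|$ among its subsets. By the definition of $\mu$, it also minimizes $f_\mu$ among its supersets. By (5), every $T\subseteq H$ then satisfies

$$
f_\mu(T)\ge f_\mu(T\cap J_t)+f_\mu(T\cup J_t)-f_\mu(J_t)\ge f_\mu(J_t).
$$

So $J_t$ minimizes $f_\mu$, and the graphs attaining the ratio $\mu$ are exactly the minimizers strictly containing $J_t$. The only maximal one is $C_\mu$, which completes the induction.

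Both $J_t$ and $J_{t+1}$ minimize $f_\mu$. If $|J_t|\le qk<|J_{t+1}|$, then (∗) forces $\mu=\lambda_q$. $\blacksquare$

### The error term is sharp

**Proposition 5.** *Theorem 1 is false if $\eta$ is replaced by $c\eta$ for any constant $c<1$.*

*Proof.* Fix $v\ge3$, and take $H=K_v$ and $q=0$. Then $\varphi_0=n^{-v/k}$. Let $p=((v-1)!)^{1/k}\varphi_0$ and let $n\to\infty$.

The expected number of copies of $K_v$ in $G$ that are vertex-disjoint from $A$ is at most $n^vp^k/v!=1/v$. For $1\le j<v$, the expected number sharing exactly $j$ vertices with $A$ is

$$
O\big(n^{v-j}p^{k-\binom j2}\big)=O\big(n^{-j(v-j)/(v-1)}\big)=o(1).
$$

By (4), $\mathrm{MMSE}(p)\le\mathbb P(B\ne A)\le1/v+o(1)$. So the left side of (2) is at least

$$
\Big(1-\frac1v\Big)\frac{\log((v-1)!)}{k}-o(1).
$$

The ratio of the main term to $\eta$ tends to 1 as $v\to\infty$. $\blacksquare$

## References

1. D. Achlioptas and A. Coja-Oghlan. Algorithmic barriers from phase transitions. *FOCS*, 2008.
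2. J. Edmonds and R. M. Karp. Theoretical improvements in algorithmic efficiency for network flow problems. *J. ACM* 19 (1972).
3. S. Fujishige. Lexicographically optimal base of a polymatroid with respect to a weight vector. *Math. Oper. Res.* 5 (1980).
4. A. V. Goldberg. Finding a maximum density subgraph. Technical report, UC Berkeley, 1984.
5. Z. Hou and J. Liu. Recovery thresholds for hidden weighted sparse graphs. *COLT*, 2026. arXiv:2606.14335.
6. W. Huleihel. Recovery of planted subgraphs. *COLT*, 2026. arXiv:2607.00897.
7. S. Janson, T. Łuczak and A. Ruciński. *Random Graphs*. Wiley, 2000.
8. D. Z. Lee, F. Pernice, A. Rajaraman and I. Zadik. The fundamental limits of recovering planted subgraphs. arXiv:2503.15723; extended abstract in *COLT*, 2025. Numbering follows the arXiv version.
9. E. Mossel, J. Niles-Weed, Y. Sohn, N. Sun and I. Zadik. Sharp thresholds in inference of planted subgraphs. *COLT*, 2023. arXiv:2302.14830.
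10. E. Mossel, J. Niles-Weed, N. Sun and I. Zadik. A second moment proof of the spread lemma. arXiv:2209.11347.
11. J. M. W. Rhys. A selection problem of shared fixed costs and network flows. *Management Science* 17 (1970).
12. N. Tatti. Density-friendly graph decomposition. arXiv:1904.03467.
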